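\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,url}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conjecture}[thm]{Conjecture}

\title{Short Proofs of Seymour's and Sullivan's Conjectures for Split Graphs with a Regular or Almost Regular Tournament}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $d^+(v)$, $d^-(v)$ and $d^{++}(v)$ count the out-neighbours of $v$, the in-neighbours of $v$ and the vertices at distance two from $v$. Seymour's conjecture asks for a vertex with $d^{++}(v)\ge d^+(v)$ in every oriented graph, and Sullivan's for one with $d^{++}(v)\ge d^-(v)$. Ai, Gerke, Gutin, Wang, Yeo and Zhou proved both conjectures for oriented graphs whose vertex set splits into an independent set and a regular or almost regular tournament. We give short proofs of their results. The proofs treat the regular and almost regular cases together and use nothing beyond double counting.
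\end{abstract}

\section{Introduction}

An \emph{oriented graph} is a finite nonempty digraph with no loops, parallel arcs or cycles of length two. We write $N^+(v)$ and $N^{++}(v)$ for the sets of vertices at distance exactly one and exactly two from $v$, and $N^-(v)$ and $N^{--}(v)$ for the sets of vertices at these distances to $v$. Their sizes are $d^+(v)$, $d^{++}(v)$, $d^-(v)$ and $d^{--}(v)$. Call $v$ a \emph{Seymour vertex} if $d^{++}(v)\ge d^+(v)$, and a \emph{Sullivan vertex} if $d^{++}(v)\ge d^-(v)$.

The following conjecture of Seymour was recorded by Dean and Latka \cite{DL}.

\begin{conjecture}\label{SC}
There is a Seymour vertex in every oriented graph.
\end{conjecture}

Fisher \cite{Fisher} settled it for tournaments, Havet and Thomass\'e \cite{HT} gave a second proof, and Fidler and Yuster \cite{FY} treated further dense classes. In 2026 it was proved in full by OpenAI \cite{OAI}, by a reduction to an inequality for vertex subsets followed by an argument with matrix ranks. Bourneuf, Charbit, Coulomb and Thomass\'e \cite{BCCT} keep the reduction and replace the second part by an induction that uses Hall's theorem and submodularity.

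The second conjecture comes from Sullivan's survey \cite{Sullivan}.

\begin{conjecture}\label{SLC}
There is a Sullivan vertex in every oriented graph.
\end{conjecture}

To our knowledge it is still open. For local tournaments see \cite{LL}, and for random graphs see \cite{EGGK}. Ai, Gerke, Gutin, Wang, Yeo and Zhou \cite{AGGWYZ} verified it, by a count of a few lines, for oriented graphs with fewer transitive triangles than arcs. Most of their paper is devoted to oriented split graphs, and their main results there are that both conjectures hold when the tournament part is regular or almost regular. In the almost regular case each conjecture requires a long analysis.

We reprove these results on split graphs, using no result from the papers above. The framework is that of \cite{AGGWYZ}: Lemma \ref{lem:far} is their counting inequality, and, as they do, we sum over the tournament and pass to the independent set by double counting. This leaves some vertices of the independent set with a deficit of one, and the difficulty is to control these vertices. We do it in a new way for each conjecture.

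For Conjecture \ref{SLC}, the proof in \cite{AGGWYZ} determines the structure around a deficient vertex, shows that all deficient vertices have the same neighbours, and then bounds their number. We charge each deficit to a second in-neighbour, so that the deficits cancel in a single sum. The two-step path that we use for this also appears in the last part of their proof.

For Conjecture \ref{SC}, we follow \cite{AGGWYZ} in the opening step and in the idea of the lower bound on the number of deficient vertices. Their upper bound needs an extremal deficient vertex, a partition of the deficient vertices and a separate claim about a second extremal vertex. We replace all of this by the observation that one vertex reaches every deficient vertex in at most two steps.

Section \ref{sec:not} fixes the notation, Section \ref{sec:split} contains the proofs, and Section \ref{sec:disc} comments on what remains open.

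\section{Additional Terminology and Notation}\label{sec:not}

For a vertex set $S$, put $N^+_S(v)=N^+(v)\cap S$ and $d^+_S(v)=|N^+_S(v)|$, and likewise for the other three neighbourhoods. Distances are always measured in the whole oriented graph. We write $S\to S'$, and say that $S$ \emph{dominates} $S'$, if there is an arc from each vertex of $S$ to each vertex of $S'$. Counting pairs at distance one or two gives, for all vertex sets $S$ and $S'$,
\begin{equation}\label{eq:dc}
\sum_{v\in S}d^+_{S'}(v)=\sum_{v\in S'}d^-_S(v),\qquad
\sum_{v\in S}d^{++}_{S'}(v)=\sum_{v\in S'}d^{--}_S(v).
\end{equation}

An \emph{oriented split graph} $D=(X,Y,A)$ is an oriented graph with arc set $A$ whose vertices are partitioned into an independent set $X$ and a set $Y$ inducing a tournament $T$. All neighbours of a vertex of $X$ lie in $Y$. If $Y$ is empty, then $D$ has no arcs and both conjectures are trivial, so we assume that $n=|Y|\ge1$.

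The tournament $T$ is \emph{regular} if $|d^+_Y(y)-d^-_Y(y)|=0$ for all $y\in Y$, and \emph{almost regular} if this quantity is $1$ for all $y\in Y$. In either case let
\[
V^+=\{y\in Y: d^+_Y(y)=d^-_Y(y)+1\},\qquad
V^-=\{y\in Y: d^-_Y(y)=d^+_Y(y)+1\}.
\]
The out-degrees and the in-degrees of $T$ have the same sum, so $|V^+|=|V^-|\le n/2$. Also, $d^+_Y(y)\le n/2$ for all $y\in Y$.

For any vertex $v$ of $D$, define
\[
F^+(v)=Y\setminus\bigl(N^+(v)\cup N^{++}(v)\bigr),\qquad
F^-(v)=Y\setminus\bigl(N^-(v)\cup N^{--}(v)\bigr).
\]
Thus $N^+_Y(v)$, $N^{++}_Y(v)$ and $F^+(v)$ partition $Y$, and $y\in F^+(y)$ for $y\in Y$. No arc goes from $N^+_Y(v)$ to $F^+(v)$. Since $T$ is a tournament, this and the symmetric fact give
\begin{equation}\label{eq:dom}
F^+(v)\to N^+_Y(v),\qquad N^-_Y(v)\to F^-(v).
\end{equation}

\section{Oriented Split Graphs}\label{sec:split}

Both proofs rest on one lemma.

\begin{lemma}\label{lem:far}
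Let $D=(X,Y,A)$ be an oriented split graph whose tournament is regular or almost regular, and let $v$ be a vertex of $D$.
\begin{description}
\item[(a)] If $F^+(v)\ne\emptyset$, then $d^{++}_Y(v)\ge d^+_Y(v)-1$. Equality implies that $F^+(v)\subseteq V^+$ and $N^{++}_Y(v)\to F^+(v)$.
\item[(b)] If $F^-(v)\ne\emptyset$, then $d^{--}_Y(v)\ge d^-_Y(v)-1$. Equality implies that $F^-(v)\subseteq V^-$ and $F^-(v)\to N^{--}_Y(v)$.
\end{description}
\end{lemma}

\begin{proof}
Let $F=F^+(v)$. By \eqref{eq:dom}, at least $|F|\,d^+_Y(v)$ arcs of $T$ leave $F$ and at most $|F|\,d^{++}_Y(v)$ enter it. Hence
\[
|F|\ \ge\ \sum_{y\in F}\bigl(d^+_Y(y)-d^-_Y(y)\bigr)\ \ge\ |F|\bigl(d^+_Y(v)-d^{++}_Y(v)\bigr).
\]
The first inequality is tight only if $F\subseteq V^+$, and the second only if $N^{++}_Y(v)\to F$. This proves (a), and reversing all arcs gives (b).
\end{proof}

Since $y\in F^+(y)$, part (a) applies to every $y\in Y$, with equality possible only for $y\in V^+$. Therefore
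\begin{equation}\label{eq:min}
d^{++}_Y(y)\ge\min\{d^+_Y(y),\,d^-_Y(y)\}\qquad\text{for all }y\in Y.
\end{equation}

\subsection{Sullivan's Conjecture}

\begin{thm}\label{thm:sullivan}
Every oriented split graph $D=(X,Y,A)$ whose tournament is regular or almost regular has a Sullivan vertex.
\end{thm}

\begin{proof}
Assume that $d^{++}(v)<d^-(v)$ for every vertex $v$. By \eqref{eq:min}, every $y\in Y$ satisfies
\begin{equation}\label{eq:s1}
d^{++}_X(y)\le d^-_X(y),\quad\text{with strict inequality if }y\notin V^-.
\end{equation}
As $V^-\ne Y$, summing over $Y$ and using \eqref{eq:dc} gives
\begin{equation}\label{eq:s2}
\sum_{x\in X}d^{--}_Y(x)<\sum_{x\in X}d^+(x).
\end{equation}

Let $Z=\{x\in X: F^-(x)\ne\emptyset\}$. We claim that
\begin{equation}\label{eq:s3}
d^+(x)\le d^{++}_Y(x)+d^{--}_Z(x)\qquad\text{for all }x\in X.
\end{equation}
Since $d^{++}(x)<d^-(x)$, some in-neighbour $u$ of $x$ lies in $F^+(x)$. By Lemma \ref{lem:far}(a), either $d^+(x)\le d^{++}_Y(x)$ and \eqref{eq:s3} holds, or $d^+(x)=d^{++}_Y(x)+1$ and $u\in V^+$. In the second case \eqref{eq:s1} gives a vertex $z\in N^-_X(u)\setminus N^{++}(u)$. Then $u\in F^-(z)$, so $z\in Z$. As $z\to u\to x$ and $X$ is independent, $d^{--}_Z(x)\ge1$, and again \eqref{eq:s3} holds.

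Now sum \eqref{eq:s3} over $Z$. Using in turn \eqref{eq:dc} with $S=S'=Z$, our assumption, and Lemma \ref{lem:far}(b), we get
\[
\sum_{x\in Z}d^+(x)\le\sum_{x\in Z}\bigl(d^{++}_Y(x)+d^{++}_Z(x)\bigr)
\le\sum_{x\in Z}\bigl(d^-(x)-1\bigr)\le\sum_{x\in Z}d^{--}_Y(x).
\]
For $x\in X\setminus Z$ we have $N^+(x)\subseteq Y\setminus N^-(x)=N^{--}_Y(x)$, so $d^+(x)\le d^{--}_Y(x)$. Adding these inequalities contradicts \eqref{eq:s2}.
\end{proof}

\subsection{Seymour's Conjecture}

\begin{thm}\label{thm:seymour}
Every oriented split graph $D=(X,Y,A)$ whose tournament is regular or almost regular has a Seymour vertex.
\end{thm}

\begin{proof}
Assume that $d^{++}(v)<d^+(v)$ for every vertex $v$. For $y\in Y$ this says that
\begin{equation}\label{eq:e}
e(y):=d^+_X(y)-d^{++}_X(y)>d^{++}_Y(y)-d^+_Y(y).
\end{equation}
By \eqref{eq:min}, $e(y)\ge0$ for all $y\in Y$, and $e(y)\ge1$ if $y\notin V^+$.

First, $F^+(x)=\emptyset$ for every $x\in X$. Otherwise equality holds in Lemma \ref{lem:far}(a), so $F^+(x)\subseteq V^+$ and $d^{++}_X(x)=0$. Then each $u\in N^+(x)$ has $d^+_X(u)=0$, so $e(u)\le0$ and $u\in V^+$. This leaves $V^-\subseteq N^{++}_Y(x)$, and gives the contradiction $|V^-|\le d^{++}_Y(x)<d^+(x)\le|V^+|$. Hence $d^{++}_Y(x)=n-d^+(x)$, and our assumption yields
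\begin{equation}\label{eq:x}
0\le d^{++}_X(x)<2d^+(x)-n\le n-2d^-(x)\qquad\text{for all }x\in X.
\end{equation}

Let $B=\{z\in X: d^{--}_Y(z)<d^-(z)\}$. For $z\in B$ we have $|F^-(z)|>n-2d^-(z)>0$, so equality holds in Lemma \ref{lem:far}(b). By \eqref{eq:dc},
\begin{equation}\label{eq:B}
0<\sum_{y\in Y}e(y)=\sum_{z\in X}\bigl(d^-(z)-d^{--}_Y(z)\bigr)\le|B|.
\end{equation}
Fix $x\in B$ and put $F=F^-(x)$. We show that $|B|<2|F|$ and that $|B|\ge2|F|$.

By \eqref{eq:x}, $d^+(x)>n/2\ge|V^-|$, so $x$ has an out-neighbour $u\notin V^-$. Every $z\in B$ has $F^-(z)\subseteq V^-$, and therefore lies in $N^+(u)\cup N^{++}(u)$. Using $e(u)\ge0$, the inclusion $N^+_X(u)\subseteq N^{++}_X(x)$ and \eqref{eq:x}, we obtain
\[
|B|\le d^+_X(u)+d^{++}_X(u)\le2d^+_X(u)\le2d^{++}_X(x)<2|F|.
\]

Now let $y\in F$, so that $y\in V^-$ and $y\to N^{--}_Y(x)$. Suppose that $F^+(y)$ contains a vertex $w\ne y$. Then $w$ dominates $y$ and, by \eqref{eq:dom}, all of $N^+_Y(y)\supseteq N^{--}_Y(x)$. In particular $w\notin N^{--}_Y(x)$, and $w\notin F$ because $d^+_Y(w)>d^+_Y(y)$ and $F\subseteq V^-$. So $w\in N^-(x)$, and $w\to F$ by \eqref{eq:dom}. Thus $w$ dominates $Y\setminus N^-(x)$, which is impossible, as this set has more than $n/2$ vertices by \eqref{eq:x}. Hence $F^+(y)=\{y\}$, that is, $d^{++}_Y(y)=d^-_Y(y)=d^+_Y(y)+1$. By \eqref{eq:e}, $e(y)\ge2$ for all $y\in F$. Since $e\ge0$ on $Y$, \eqref{eq:B} gives $|B|\ge2|F|$, a contradiction.
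\end{proof}

\section{Discussion}\label{sec:disc}

Theorems \ref{thm:sullivan} and \ref{thm:seymour} have the same strength as the results of \cite[Sections 4.2 and 4.3]{AGGWYZ} on the existence of Sullivan and Seymour vertices. Only the proofs are new. Theorem \ref{thm:seymour} is now also a special case of the general theorem of \cite{OAI,BCCT}, but the proof above needs neither the reduction to subsets nor the rank, matching and submodularity arguments used there.

The question from \cite{AGGWYZ} of whether every oriented split graph has a Sullivan vertex is not answered here. If $|d^+_Y(y)-d^-_Y(y)|\le k$ for all $y\in Y$, the inequalities of Lemma \ref{lem:far} hold with $k$ in place of $1$. The proof of Theorem \ref{thm:sullivan} finds only one second in-neighbour in $Z$ for each deficient vertex, which is not enough when $k\ge2$.

\end{document}
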